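\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{seth}{Strong Exponential Time Hypothesis}
\newtheorem*{thmone}{Theorem~\ref{thm:is}}
\newtheorem*{thmtwo}{Theorem~\ref{thm:ds}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\isthm}{Let $\varepsilon>0$. Unless SETH fails, no algorithm solves \IS{} in time $\Oh^*((2-\varepsilon)^k)$ on planar graphs that are supplied with a linear layout of cutwidth~$k$.}
\newcommand{\dsthm}{Let $\varepsilon>0$. Unless SETH fails, no algorithm solves \DS{} in time $\Oh^*((3-\varepsilon)^k)$ on planar graphs that are supplied with a linear layout of cutwidth~$k$.}
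\tikzset{term/.style={circle,fill,inner sep=1.8pt},
  sel/.style={circle,draw,fill=white,inner sep=1.8pt},
  aux/.style={rectangle,draw,fill=gray!40,inner sep=2.3pt}}

\title{Direct Lower Bounds for Independent Set and Dominating Set\\ on Planar Graphs of Bounded Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Geffen, Jansen, de Kroon, and Morel proved that the Strong Exponential Time Hypothesis rules out running times $\Oh^*((2-\varepsilon)^k)$ for \IS{} and $\Oh^*((3-\varepsilon)^k)$ for \DS{} on planar graphs of cutwidth~$k$. They adapt earlier nonplanar constructions and remove the crossings, which for \DS{} takes a gadget with over a hundred vertices. We give short, self-contained proofs of both theorems. Each reduction maps a formula directly to a planar grid of small tiles. Information crosses a tile by a single mechanism: two binary choices are made at once by selecting one of four vertices on an eight-cycle.
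\end{abstract}

\section{Introduction}
Given a tree decomposition of width~$k$, dynamic programming solves \IS{} in time $\Oh^*(2^k)$ and \DS{} in time $\Oh^*(3^k)$; see~\cite{RooijBR09} for the latter. Lokshtanov, Marx, and Saurabh~\cite{LokshtanovMS11} showed that a smaller base in either bound would refute the \emph{Strong Exponential Time Hypothesis} (SETH). Van Geffen, Jansen, de Kroon, and Morel~\cite{GeffenJKM20} proved that this remains true when the graph is planar and treewidth is replaced by the larger parameter cutwidth. For \IS{} on planar graphs of bounded pathwidth, the bound had been obtained before by Jansen and Wulms~\cite{JansenW16}.

The proof in~\cite{GeffenJKM20}, which is the only one we know of, has three layers. First, the nonplanar constructions of~\cite{LokshtanovMS11} are adjusted and their cutwidth is analyzed, while their correctness is imported. Second, a general theorem shows how to insert crossover gadgets at an additive cost in cutwidth. Third, the gadgets are supplied. The one for \IS{} is due to Garey, Johnson, and Stockmeyer~\cite{GareyJS76}. The one for \DS{} is the technical core of~\cite{GeffenJKM20}: it combines two double-path structures with four adapted copies of the gadget of~\cite{GareyJS76}, and each of these ingredients has its own case analysis. Two questions suggest themselves.
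\begin{enumerate}
\item Do the lower bounds require a crossover gadget that works in arbitrary graphs?
\item Do they have to be derived from their nonplanar counterparts?
\end{enumerate}

\paragraph{Our results}
The answer to both questions is no. We prove the two main theorems of~\cite{GeffenJKM20} directly from SETH, without using any other result.

\begin{theorem}\label{thm:is}\isthm\end{theorem}
\begin{theorem}\label{thm:ds}\dsthm\end{theorem}

A general crossover gadget must change the optimum by a fixed amount in every graph, so its analysis has to account for solutions that pay more in one place to save in another. In our instances the target size leaves no slack: a solution takes exactly one vertex from each of a family of disjoint sets. A crossing of two binary signals is then just a choice among four vertices, one for each pair of values. We call this structure a \emph{switch}. Where the row of a variable meets the column of a clause, we need one switch for \IS{} and two for \DS{}. The graphs are planar by construction, and their cutwidth can be read off from the grid.

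Several ideas come from earlier work. Rows for variables, columns for clauses, the repetition of the clauses (Lemma~\ref{lem:repeat}), and the encoding of three values by the three phases of a dominated path are from Lokshtanov et al.~\cite{LokshtanovMS11}. Passing to a larger domain before building any graph (Lemma~\ref{lem:formulas}) is an idea of Lampis~\cite{Lampis18}, who has also applied it to distance domination in general graphs~\cite{Lampis24}. One auxiliary object for each of the four pairs of values appears in Lichtenstein's crossover for planar formulas~\cite{Lichtenstein82}. Our use of two switches is inspired by the double-path structure of~\cite{GeffenJKM20}, which likewise splits a domination edge into two binary channels. Our contribution is the design of the two tiles, which makes the three layers above unnecessary.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and proves two standard facts about formulas. Section~\ref{sec:grid} introduces switches and grids of tiles, and uses them to prove Theorem~\ref{thm:is}. Theorem~\ref{thm:ds} is proved in Section~\ref{sec:ds}, and Section~\ref{sec:conc} contains closing remarks.

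\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, and $\Oh^*$ hides factors polynomial in the length of the input. Graphs are simple and undirected. The set $N[v]$ consists of $v$ and its neighbors, and $v$ \emph{dominates} the vertices in this set. On input $(G,t)$, \IS{} asks for $t$ pairwise nonadjacent vertices, and \DS{} asks for at most $t$ vertices that together dominate all vertices of~$G$.

\begin{seth}[\cite{ImpagliazzoP01,ImpagliazzoPZ01}]
There is no $\gamma<2$ such that, for every fixed~$q$, satisfiability of $q$-CNF formulas with $N$ variables can be decided in time $\Oh^*(\gamma^N)$.
\end{seth}

\paragraph{Cutwidth}
A \emph{linear layout} lists the vertices of a graph in some order. An edge \emph{crosses} the gap between two consecutive vertices if it has an endpoint on either side. The \emph{cutwidth} of the layout is the largest number of edges that cross one gap.

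\paragraph{Formulas}
Let $d\in\{2,3\}$. A \emph{$d$-ary formula} has variables $x_1,\dots,x_n$ with values in $\{0,\dots,d-1\}$. It is a conjunction of \emph{clauses}, each a disjunction of literals of the form $x_i\neq e$. We say that $x_i=e$ \emph{satisfies} a clause if it makes one of the literals on $x_i$ true. An assignment $\alpha$ gives $x_i$ the value $\alpha(i)$, and assignments are compared coordinatewise.

\begin{lemma}[cf.~\cite{Lampis18}]\label{lem:formulas}
Let $d\in\{2,3\}$ and $\varepsilon>0$. Unless SETH fails, satisfiability of $d$-ary formulas with $n$ variables cannot be decided in time $\Oh^*((d-\varepsilon)^n)$.
\end{lemma}
\begin{proof}
We may assume $\varepsilon<1$. Choose an integer $p\ge1$ with $d^p\ge 2(d-\varepsilon)^p$ and put $\beta=\lfloor p\log_2 d\rfloor$, so that $(d-\varepsilon)^p<2^\beta\le d^p$. Fix a surjection $f\colon\{0,\dots,d-1\}^p\to\{0,1\}^\beta$.

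Take a $q$-CNF formula with $N$ variables, padded with unused variables so that $\beta$ divides~$N$. Split the variables into groups of size~$\beta$, and regard each group as the image under $f$ of $p$ new $d$-ary variables. Each original clause now depends on at most $qp$ new variables. For each of the at most $d^{qp}$ assignments to these variables that falsify it, write the $d$-ary clause that excludes precisely this assignment. For fixed $q$ this takes polynomial time, and it preserves satisfiability because $f$ is onto. There are $n=pN/\beta$ new variables, so $(d-\varepsilon)^n=\gamma^N$ with $\gamma=(d-\varepsilon)^{p/\beta}<2$ independent of~$q$.
\end{proof}

From now on, $\phi$ is a $d$-ary formula with $n\ge1$ variables and $m\ge1$ clauses. We put $M=(2n+1)m$ and let $C_1,\dots,C_M$ be the list of its clauses, written out $2n+1$ times in succession.

\begin{lemma}[cf.~\cite{LokshtanovMS11}]\label{lem:repeat}
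Let $\alpha_1\ge\alpha_2\ge\dots\ge\alpha_{M+1}$ be assignments such that each $C_j$ is satisfied by $\alpha_j$ or by $\alpha_{j+1}$. Then $\phi$ is satisfiable.
\end{lemma}
\begin{proof}
Each coordinate drops at most twice, so $\alpha_j\ne\alpha_{j+1}$ for at most $2n$ indices~$j$. One of the $2n+1$ copies of the clause list contains no such index. A single assignment satisfies all clauses of that copy.
\end{proof}

\section{Building planar graphs while controlling cutwidth}\label{sec:grid}
Both reductions produce a grid with $n$ rows and $M$ columns. Row $i$ carries the value of $x_i$ from left to right, and column $j$ checks that some row satisfies~$C_j$. The following structure lets rows and columns pass through each other.

\begin{definition}\label{def:switch}
Let $\ell,r,a,b$ be distinct vertices, called the \emph{left}, \emph{right}, \emph{top}, and \emph{bottom terminal}. A \emph{switch on $(\ell,r;a,b)$} consists of four new vertices $s(y,z)$ with $y\in\{\ell,r\}$ and $z\in\{a,b\}$, called \emph{selectors}, where $s(y,z)$ is adjacent to $y$ and~$z$.
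\end{definition}

Choosing a selector means choosing one of $\ell,r$ and, independently, one of $a,b$. Yet no edges cross, because the switch and its terminals form the cycle
\[
\ell,\ s(\ell,a),\ a,\ s(r,a),\ r,\ s(r,b),\ b,\ s(\ell,b);
\]
see Figure~\ref{fig:switch}. We will use the interior of this cycle to enforce the choice. The cutwidth is bounded by the next lemma.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.5]
\node[term,label=left:{$\ell$}] (l) at (-3,0) {};
\node[term,label=right:{$r$}] (r) at (3,0) {};
\node[term,label=above:{$a$}] (a) at (0,3) {};
\node[term,label=below:{$b$}] (b) at (0,-3) {};
\node[sel,label=above left:{$s(\ell,a)$}] (la) at (-2,2) {};
\node[sel,label=above right:{$s(r,a)$}] (ra) at (2,2) {};
\node[sel,label=below left:{$s(\ell,b)$}] (lb) at (-2,-2) {};
\node[sel,label=below right:{$s(r,b)$}] (rb) at (2,-2) {};
\draw (l)--(la)--(a)--(ra)--(r)--(rb)--(b)--(lb)--(l);
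\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=.5]
\node[term,label=left:{$v^0_{i,j}$}] (l) at (-3,0) {};
\node[term,label=right:{$v^1_{i,j+1}$}] (r) at (3,0) {};
\node[term,label=above:{$a_{i,j}$}] (a) at (0,3) {};
\node[term,label=below:{$b_{i,j}$}] (b) at (0,-3) {};
\node[sel] (la) at (-2,2) {};  \node[sel] (ra) at (2,2) {};
\node[sel] (lb) at (-2,-2) {}; \node[sel] (rb) at (2,-2) {};
\node[aux] (gl) at (-.8,0) {}; \node[aux] (gr) at (.8,0) {};
\node at (-.55,-.8) {$g_\ell$}; \node at (.6,-.8) {$g_r$};
\draw (ra)--(r)--(rb)--(b)--(lb)--(l)--(la);
\draw[dashed] (la)--(a)--(ra);
\draw (gl)--(la)--(lb)--(gl)--(gr)--(ra)--(rb)--(gr);
\end{tikzpicture}
\caption{Left: a switch. Right: the tile for \IS{}. The dashed edges are those that may be deleted to encode the clause~$C_j$.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:tiles}
Let the vertices of a graph be partitioned into \emph{tiles} $T_{i,j}$ of size at most~$h$, for $i\in[n]$ and $j\in[M]$. Suppose that every edge between distinct tiles is either \emph{vertical}, joining some $T_{i,j}$ to $T_{i+1,j}$, or \emph{horizontal}, joining some $T_{i,j}$ to $T_{i,j+1}$, and that no two tiles are joined by more than one horizontal edge. Then listing the tiles in the order $T_{1,1},\dots,T_{n,1},T_{1,2},\dots,T_{n,M}$ gives a layout of cutwidth at most $n+5h^2$.
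\end{lemma}
\begin{proof}
Consider the gap after a vertex of a tile~$T$. At most $5h^2$ edges have an endpoint in~$T$. Any other edge that crosses the gap joins a tile listed before $T$ to one listed after~$T$. These two tiles are not consecutive in the list, so the edge is horizontal. In each of the $n$ rows, the tiles listed before $T$ form a prefix, and at most one horizontal edge leaves that prefix.
\end{proof}

These tools already give the lower bound for \IS{}.

\begin{thmone}\isthm\end{thmone}
\begin{proof}
Given a binary formula~$\phi$, build a graph $G$ as follows.
\begin{enumerate}
\item For $i\in[n]$ and $j\in[M+1]$, create two adjacent vertices $v^1_{i,j}$ and $v^0_{i,j}$.
\item For $i\in[n]$ and $j\in[M]$, create vertices $a_{i,j}$ and $b_{i,j}$. Join $b_{i,j}$ to $a_{i+1,j}$ whenever $i<n$.
\item For $i\in[n]$ and $j\in[M]$, add a switch on $(\ell,r;a,b)=(v^0_{i,j},v^1_{i,j+1};a_{i,j},b_{i,j})$, called switch $(i,j)$. Give it two new adjacent vertices $g_\ell,g_r$, and make $\{g_y,s(y,a),s(y,b)\}$ a triangle for both $y\in\{\ell,r\}$.
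\item In switch $(i,j)$, delete the edge $\{a,s(\ell,a)\}$ if $x_i=1$ satisfies~$C_j$, and delete the edge $\{a,s(r,a)\}$ if $x_i=0$ satisfies~$C_j$.
\end{enumerate}
Let $T_{i,j}$ consist of the ten vertices in Step~3, drawn as in Figure~\ref{fig:switch} in row $i$ and column $j$ of a grid. The remaining vertices $v^1_{i,1}$ and $v^0_{i,M+1}$ have degree one; put each in the tile of its neighbor. Edges between tiles occur only between neighbors in the grid, which are joined by one edge between their facing terminals. So $G$ is planar, and Lemma~\ref{lem:tiles} gives a layout of cutwidth $n+\Oh(1)$.

The vertex set is partitioned into the following cliques: the edges of Steps~1 and~2, the singletons $\{a_{1,j}\}$ and $\{b_{n,j}\}$, and the triangles of Step~3. Let $t$ be their number. By Lemma~\ref{lem:formulas}, it suffices to show that $\phi$ is satisfiable if and only if $G$ has an independent set of size~$t$.

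$(\Rightarrow)$ Let $\alpha$ satisfy~$\phi$, and take all vertices $v^{\alpha(i)}_{i,j}$. In each column~$j$, pick $i^*$ such that $x_{i^*}=\alpha(i^*)$ satisfies~$C_j$, and take $a_{i,j}$ for $i\le i^*$ and $b_{i,j}$ for $i\ge i^*$. Now consider switch $(i,j)$. Exactly one $y\in\{\ell,r\}$ has not been taken: it is $\ell$ if $\alpha(i)=1$, and $r$ otherwise. If $i\ne i^*$, then some $z\in\{a,b\}$ has not been taken either, and we take $s(y,z)$. If $i=i^*$, we take $s(y,a)$, whose edge to $a$ was deleted. From the other triangle of the switch we take its vertex $g_\ell$ or~$g_r$. The resulting set is independent and meets all $t$ cliques.

$(\Leftarrow)$ An independent set $S$ of size $t$ meets each of the cliques exactly once. Let $\alpha_j(i)$ be the value $e$ with $v^e_{i,j}\in S$. As $g_\ell$ and $g_r$ are adjacent, $S$ contains a selector $s(y,z)$ of switch $(i,j)$. Its edge to $y$ is never deleted, so $y\notin S$. This means that
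\begin{equation}\label{eq:is}
y=\ell\ \text{ and }\ \alpha_j(i)=1,\qquad\text{or}\qquad y=r\ \text{ and }\ \alpha_{j+1}(i)=0.
\end{equation}
Either way, $\alpha_j(i)\ge\alpha_{j+1}(i)$. For fixed~$j$, the $2n$ vertices $a_{i,j},b_{i,j}$ make up $n+1$ of the cliques, so $S$ contains both $a_{i,j}$ and $b_{i,j}$ for some~$i$. In that switch, the edge between $s(y,z)$ and $z$ must have been deleted. By Step~4 and~\eqref{eq:is}, clause $C_j$ is satisfied by $\alpha_j$ or $\alpha_{j+1}$. Lemma~\ref{lem:repeat} shows that $\phi$ is satisfiable.
\end{proof}

\section{Lower bound for dominating set on planar grids of switches}\label{sec:ds}
For \DS{}, each row must carry three values through a single edge. We make a row out of paths on five vertices. A solution picks one of the three inner vertices of such a path, which leaves two of its vertices to be dominated from outside: both on the right, one on each side, or both on the left. Between consecutive paths we place two switches, each of which can dominate one vertex to its left or to its right. At the same time, the $2n$ switches of a column can dominate all but one of $2n+1$ clause vertices. The last one needs a true literal.

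Formally, given a ternary formula~$\phi$, we build a graph $G$ as follows; see Figure~\ref{fig:ds}.
\begin{enumerate}
\item For $i\in[n]$ and $j\in[M+1]$, create a path $P_{i,j}=(u_{i,j},v^0_{i,j},v^1_{i,j},v^2_{i,j},w_{i,j})$.
\item For $j\in[M]$, create \emph{clause vertices} $c_{0,j},\dots,c_{2n,j}$.
\item For $i\in[n]$ and $j\in[M]$, add
\begin{align*}
&\text{an \emph{upper switch} on }(v^2_{i,j},\,u_{i,j+1};\ c_{2i-2,j},\,c_{2i-1,j}),\\
&\text{a \emph{lower switch} on }(w_{i,j},\,v^0_{i,j+1};\ c_{2i-1,j},\,c_{2i,j}).
\end{align*}
Give each switch a new vertex, its \emph{hub}, adjacent to its four selectors.
\item Whenever $x_i=e$ satisfies~$C_j$, add the \emph{literal edge}
\[
\{c_{2i-1,j},v^0_{i,j+1}\}\text{ if }e=0,\qquad
\{c_{2i-2,j},v^1_{i,j}\}\text{ if }e=1,\qquad
\{c_{2i-1,j},v^2_{i,j}\}\text{ if }e=2.
\]
\item Attach a \emph{tail} to every selector, and to $u_{i,1}$, $v^0_{i,1}$, $v^2_{i,M+1}$, and $w_{i,M+1}$ for all $i\in[n]$. A tail at $y$ is a path $(y,y',y'')$ with new vertices $y'$ and~$y''$.
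\end{enumerate}
The \emph{guards} are the vertices $v^1_{i,j}$, the hubs, and the leaves $y''$ of the tails. Let $t$ be the number of guards.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.6]
\draw[gray,dotted] (-6,-6) rectangle (6,6);
\node[term,label=above:{$c_{2i-2,j}$}] (ct) at (0,6) {};
\node[term,label=right:{$\;c_{2i-1,j}$}] (cm) at (0,0) {};
\node[term,label=below:{$c_{2i,j}$}] (cb) at (0,-6) {};
\node[aux,label=left:{$v^1_{i,j}$}] (vl) at (-6,3) {};
\node[aux,label=right:{$v^1_{i,j+1}$}] (vr) at (6,3) {};
\node[term,label=below left:{$v^2_{i,j}$}] (vt) at (-3,3) {};
\node[term,label=left:{$w_{i,j}$}] (w) at (-3,-3) {};
\node[term,label=above right:{$u_{i,j+1}$}] (u) at (3,3) {};
\node[term,label=below right:{$v^0_{i,j+1}$}] (vz) at (3,-3) {};
\node[aux] (hu) at (0,3) {};  \node[aux] (hl) at (0,-3) {};
\node[sel] (s1) at (-1,4) {};  \node[sel] (s2) at (1,4) {};
\node[sel] (s3) at (1,2) {};   \node[sel] (s4) at (-1,2) {};
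\node[sel] (s5) at (-1,-2) {}; \node[sel] (s6) at (1,-2) {};
\node[sel] (s7) at (1,-4) {};  \node[sel] (s8) at (-1,-4) {};
\draw (vt)--(s1)--(ct)--(s2)--(u)--(s3)--(cm)--(s4)--(vt);
\draw (w)--(s5)--(cm)--(s6)--(vz)--(s7)--(cb)--(s8)--(w);
\draw (s1)--(hu)--(s3) (s2)--(hu)--(s4) (s5)--(hl)--(s7) (s6)--(hl)--(s8);
\draw[very thick] (vl)--(vt)--(w) (u)--(vz)--(vr);
\draw[dashed] (ct)--node[above]{$1$}(vl);
\draw[dashed] (cm)--node[below left]{$2$}(vt);
\draw[dashed] (cm)--node[above right,pos=.65]{$0$}(vz);
\end{tikzpicture}
\caption{Row $i$ meets column $j$ in the graph for \DS{}. Path edges are thick, selectors are white, guards are gray, and tails are not shown. The dashed edge labeled $e$ is present if $x_i=e$ satisfies~$C_j$.}
\label{fig:ds}
\end{figure}

\begin{lemma}\label{lem:ds:layout}
The graph $G$ is planar. It can be computed in polynomial time, together with a layout of cutwidth $n+\Oh(1)$.
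\end{lemma}
\begin{proof}
Figure~\ref{fig:ds} is a straight-line drawing in the square $[-6,6]^2$ with the following coordinates.
\[
\begin{array}{lll}
c_{2i-2,j}\colon(0,6), & c_{2i-1,j}\colon(0,0), & c_{2i,j}\colon(0,-6),\\[2pt]
v^1_{i,j}\colon(-6,3), & v^2_{i,j}\colon(-3,3), & w_{i,j}\colon(-3,-3),\\[2pt]
u_{i,j+1}\colon(3,3), & v^0_{i,j+1}\colon(3,-3), & v^1_{i,j+1}\colon(6,3).
\end{array}
\]
The hubs are at $(0,\pm3)$, and the selectors are at offsets $(\pm1,\pm1)$ from their hub. This drawing has no crossings, even with all three literal edges. Arrange $n\times M$ such squares in a grid, so that neighboring squares share the vertex on their common side. The rest of~$G$, namely the tails and the outer ends of the paths $P_{i,1}$ and $P_{i,M+1}$, consists of trees that each hang from a single vertex. Hence $G$ is planar.

Form one tile from each square. Assign a vertex shared by two squares to the lower or the right one, and assign each hanging tree to the tile of the vertex it hangs from. The tiles have constant size. The only edges between tiles are the horizontal edges $\{v^0_{i,j+1},v^1_{i,j+1}\}$ for $j<M$, and the vertical edges from $c_{2i,j}$ to the two selectors above it for $i<n$. So Lemma~\ref{lem:tiles} applies.
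\end{proof}

\begin{lemma}\label{lem:ds:correct}
The formula $\phi$ is satisfiable if and only if $G$ has a dominating set of size at most~$t$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Let $\alpha$ satisfy~$\phi$. Take the middle vertex $y'$ of every tail and all vertices $v^{\alpha(i)}_{i,j}$. We will add one selector from each switch, for a total of $t$ vertices. However these are chosen, all tails are dominated, including the vertices they are attached to, and so are all hubs. Recall that we choose a selector by deciding whether it dominates the left or the right terminal and, independently, the top or the bottom terminal.

In row~$i$, we make the first decision as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$\alpha(i)$ & vertices of $P_{i,j}$ not dominated by $v^{\alpha(i)}_{i,j}$ & upper switches & lower switches\\\hline
$0$ & $v^2_{i,j},\ w_{i,j}$ & left & left\\
$1$ & $u_{i,j},\ w_{i,j}$ & right & left\\
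$2$ & $u_{i,j},\ v^0_{i,j}$ & right & right
\end{tabular}
\end{center}
Each vertex listed is the chosen terminal of a switch, or lies at an end of the row and has a tail. So all paths are dominated.

Since $\alpha$ satisfies~$C_j$, some clause vertex $c$ of column $j$ is already dominated along a literal edge. Let the switches of this column above $c$ dominate their top terminal, and those below $c$ their bottom terminal. This dominates all other clause vertices of the column.

$(\Leftarrow)$ Let $S$ be a dominating set of size at most~$t$. The set $N[v^1_{i,j}]$ consists of $v^0_{i,j},v^1_{i,j},v^2_{i,j}$ and possibly $c_{2i-2,j}$. The closed neighborhood of a hub consists of the hub and its selectors, and that of a leaf $y''$ is $\{y',y''\}$. These $t$ sets are pairwise disjoint, so $S$ has exactly one vertex in each of them and no other vertices. In particular:
\begin{enumerate}
\item[(a)] $S$ contains no vertex of the form $u_{i,j}$, $w_{i,j}$, or $c_{2i-1,j}$.
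\item[(b)] $S$ contains at most one selector of each switch.
\end{enumerate}
Say that a switch \emph{serves} a terminal if one of its selectors lies in $S$ and is adjacent to that terminal. By~(b), no switch serves two opposite terminals. Let $\alpha_j(i)=e$ if $v^e_{i,j}\in S$, and let $\alpha_j(i)=1$ if the vertex of $S$ in $N[v^1_{i,j}]$ is the clause vertex. We check the two conditions of Lemma~\ref{lem:repeat}.

\begin{claim}
For all $i\in[n]$ and $j\in[M]$ we have $\alpha_j(i)\ge\alpha_{j+1}(i)$.
\end{claim}
\begin{claimproof}
The inequality can only fail if $\alpha_j(i)=0$ or $\alpha_{j+1}(i)=2$. Note that no terminal of a switch has a tail.

Suppose $\alpha_j(i)=0$. Then $v^1_{i,j},v^2_{i,j}\notin S$, so by~(a) the upper switch must serve $v^2_{i,j}$. It therefore does not serve $u_{i,j+1}$. By~(a), the only vertex left to dominate $u_{i,j+1}$ is $v^0_{i,j+1}$, and hence $\alpha_{j+1}(i)=0$.

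Suppose $\alpha_{j+1}(i)=2$. Then $v^0_{i,j+1},v^1_{i,j+1}\notin S$, so by~(a) the lower switch must serve $v^0_{i,j+1}$. It therefore does not serve $w_{i,j}$. By~(a), the only vertex left to dominate $w_{i,j}$ is $v^2_{i,j}$, and hence $\alpha_j(i)=2$.
\end{claimproof}

\begin{claim}
Each clause $C_j$ is satisfied by $\alpha_j$ or by $\alpha_{j+1}$.
\end{claim}
\begin{claimproof}
Each of the $2n$ switches in column $j$ serves at most one of the $2n+1$ clause vertices of that column. Let $c$ be one that is not served. If $c\notin S$, then $c$ is dominated along a literal edge, added because some $x_i=e$ satisfies~$C_j$. The other endpoint of this edge is $v^e_{i,j}$ or $v^e_{i,j+1}$, so $\alpha_j(i)=e$ or $\alpha_{j+1}(i)=e$. If $c\in S$, then $c$ lies in the closed neighborhood of a guard, which can only be some $v^1_{i,j}$. Then $x_i=1$ satisfies~$C_j$, and $\alpha_j(i)=1$ by definition.
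\end{claimproof}

By Lemma~\ref{lem:repeat}, the two claims imply that $\phi$ is satisfiable.
\end{proof}

\begin{thmtwo}\dsthm\end{thmtwo}
\begin{proof}
By Lemmas~\ref{lem:ds:layout} and~\ref{lem:ds:correct}, such an algorithm would decide ternary formulas with $n$ variables in time $\Oh^*((3-\varepsilon)^{n+\Oh(1)})=\Oh^*((3-\varepsilon)^n)$. By Lemma~\ref{lem:formulas}, SETH would fail.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have derived both lower bounds of~\cite{GeffenJKM20} from one eight-cycle, filled with two triangles for \IS{} and with a hub for \DS{}. The graphs we construct have maximum degree at most four and six, respectively. As in~\cite{GeffenJKM20}, the bounds carry over to planar graphs of bounded pathwidth or treewidth, because a layout of cutwidth $k$ yields a path decomposition of width at most~$k$ (cf.~\cite{Bodlaender98}).

Our analysis of a switch relies on the absence of slack in the target size. It therefore does not replace the crossover gadget of~\cite{GeffenJKM20} when an arbitrary given graph has to be planarized. Many lower-bound constructions for width parameters have no slack, however, and it would be interesting to know which of them can be made planar with switches.

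\end{document}
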